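\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defin}{Definition}
\newtheorem{probl}{Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbf M}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}

\title[Unbounded solutions to the Plateau Problem]{On unbounded solutions to the Plateau Problem in finite dimensional normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
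Does a compactly supported boundary in a finite dimensional normed space span a compactly supported chain of least Hausdorff mass? De Pauw and Vasilyev proved that it does in codimension one and left the other cases open. We show that the answer is negative in all of them. For $1\le m\le n-2$ and a dense set of norms near the Euclidean norm of $\R^n$, there is an $m$ dimensional Plateau Problem with coefficients in a compact White group which has solutions, all of them unbounded. We also show that, for each $m\geq 2$, the same happens for ordinary real currents in a suitable smooth and uniformly convex space.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $V$ is a real normed space of finite dimension $n$ with unit ball $K$. It also carries an auxiliary Euclidean structure. The symbols $|\cdot|$ and $\mathcal H^m$ refer to this structure, and $U_R$ is the closed Euclidean ball of radius $R$ about the origin. We write $\Lambda_mV$ for the $m$ vectors, $\Lambda^mV$ for the constant $m$ forms, $\iota$ for contraction, and $\spn\xi$ for the plane of a nonzero simple $m$ vector $\xi$.

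\begin{defin}
The $m$ dimensional Busemann--Hausdorff density of $V$ is the function
$$\phi(\xi)=\frac{\alpha(m)\,|\xi|}{\mathcal H^m(K\cap\spn\xi)}$$
of a simple $m$ vector $\xi$, where $\alpha(m)$ is the volume of the Euclidean unit $m$ ball. It is called totally convex if every $m$ plane is the range of a linear projection $p$ with $\phi(\Lambda_mp\,\xi)\le\phi(\xi)$ for all simple $\xi$.
\end{defin}

\begin{rem}
On rectifiable sets, integrating $\phi$ gives the Hausdorff measure $\mathcal H^m_V$ of the norm \cite{Bus47}. Busemann's theorem \cite{Bus49} makes $\phi$ totally convex for $m=n-1$. For $m=2$ it extends to a norm on $\Lambda_2V$, by Burago and Ivanov \cite{BI}, but need not be totally convex, by Vasilyev \cite{Vas}.
\end{rem}

Let $G$ be a complete normed Abelian group. It is a White group if it contains no nonconstant curve of finite length \cite{White}. Following \cite{DPV}, we denote by $\mathcal R_m(V,G)$ the compactly supported rectifiable $G$ chains, and by $\mathcal R_m^{\mathrm{loc}}(V,G)$ the flat chains that are locally rectifiable. A chain with multiplicity $\theta$ has Hausdorff mass $\M_H=\int|\theta|\,d\mathcal H^m_V$. Given the boundary $B\in\mathcal R_{m-1}(V,G)$ of a rectifiable chain, the Plateau Problem is to
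\begin{equation}\label{plateau}
\text{minimize }\M_H(T)\text{ among all }T\in\mathcal R_m^{\mathrm{loc}}(V,G)\text{ with }\partial T=B.
\end{equation}
The following result is due to De Pauw and Vasilyev \cite{DPV}.

\begin{known}\label{DPV}
Suppose that $\phi$ is totally convex or that $m=2$. Then $\M_H$ is lower semicontinuous on $\mathcal R_m(V,G)$ under flat convergence. If $G$ is a locally compact White group, then \eqref{plateau} has a solution. If in addition $m=n-1$, some solution is supported in the convex hull of $\spt B$.
\end{known}

In a Euclidean space the last assertion holds for every $m$, because the nearest point projection onto a convex set does not increase mass. In a normed space one only knows that minimizing sequences are tight, by an argument of Ambrosio and Schmidt \cite{AS}. This leads to the following question. It is left open in \cite{DPV}, and it heads the list of open problems in \cite{Vas}, where it is traced back to \cite{AS}.

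\begin{probl}\label{problem}
Does \eqref{plateau} have a compactly supported solution for every norm and every locally compact White group?
\end{probl}

Our first result answers this in all remaining dimensions and codimensions.

\begin{theorem}\label{one}
Let $1\le m\le n-2$. Among the smooth norms on $\R^n$ that are sufficiently $C^2$ close to the Euclidean one, those with the following property are dense. The density $\phi$ is totally convex, and there are a compact White group $G$ and a boundary $B\in\mathcal R_{m-1}(V,G)$ such that \eqref{plateau} has solutions and every solution has unbounded support.
\end{theorem}

Thus, for $1\le m\le n-1$, the answer to Problem~\ref{problem} is affirmative exactly when $m=n-1$. The failure is not caused by a lack of convexity or smoothness, and it already occurs for one dimensional chains in $\R^3$.

\bigskip

The group in Theorem~\ref{one} is built for the purpose, so one may ask what happens with real or integer coefficients. Let $\overline\phi(\xi)$ be the least value of $\sum\phi(\eta_i)$ over all decompositions of $\xi\in\Lambda_mV$ into a sum of simple $m$ vectors $\eta_i$. For a current of finite mass $S=\vec S\mu$, put
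$$\M(S)=\int\overline\phi(\vec S)\,d\mu.$$
This is the usual convex extension of the Hausdorff mass to real currents. For $m=2$ it agrees with $\M_H$ on rectifiable chains, by \cite{BI}.

\begin{theorem}\label{two}
For every $m\geq2$ there are a finite dimensional normed space, whose unit sphere is smooth and has positive curvature, and an $(m-1)$ cycle $B$, given by a smooth compactly supported field of $(m-1)$ vectors, with the following property. The mass $\M$ attains its minimum among currents of finite mass with boundary $B$, and no minimizer has compact support.
\end{theorem}

With integer coefficients, the size of a minimizer cannot be bounded in terms of the diameter of its boundary.

\begin{theorem}\label{three}
In the space of Theorem~\ref{two}, for every $R\geq2$ there is an integer polyhedral $m$ chain $P$ with $\spt\partial P\subset U_2$ and
$$\M_H(P)<\inf\{\M_H(S):S\in\mathcal R_m(V,\Z),\ \partial S=\partial P,\ \spt S\subset U_R\}.$$
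\end{theorem}

\bigskip

Here is an outline of the proofs. If minimizers with boundary in $U_2$ could always be found in $U_R$, then by duality a vector valued calibration of $U_R$ could be continued from $U_1$ to a calibration of the whole space. We show that for a generic norm such continuations are very rigid. The calibration formed by all constant forms has a unique continuation, and the one formed by all closed affine forms has none. Each $R$ then yields a finite group and a boundary whose minimizers leave $U_R$. The product of these groups proves Theorem~\ref{one}.

For Theorem~\ref{two} we build a norm in which a constant form calibrates a finite family of random planes and no other plane. These planes generate a cone wide enough to carry a current of finite mass with an infinite tail. They also annihilate a holomorphic form. This imposes moment conditions on the boundary of every compactly supported minimizer, and the boundary of our current violates one of them.

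Several ingredients are borrowed. The duality between mass and comass is that of Federer \cite{Fed74}, and calibrations for chains with coefficients in a normed lattice were used by Marchese and Massaccesi \cite{MM}. The rigidity is proved with Carleman weights. For $m=1$ it is related to the scarcity of nonexpansive retracts in non-Euclidean spaces \cite{Bruck}. Random unit balls go back to Gluskin \cite{Gl}, and moment conditions on boundaries are familiar from the work of Harvey and Lawson \cite{HL}.

Some questions remain open. The dimension of the space in Theorem~\ref{two} is large, and we do not know whether codimension two is possible with real coefficients. On nonrectifiable currents the Ambrosio--Kirchheim mass, which is the one used in \cite{AS}, differs from $\M$, and Theorem~\ref{two} does not cover it. Finally, our results do not bear on Busemann's problem about the convexity of $\phi$.

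Section~2 contains the proof of Theorem~\ref{one}, and Section~3 those of Theorems~\ref{two} and~\ref{three}. The norm constructed in Section~3 is made smooth in the Appendix.

\section{Proof of Theorem~\ref{one}}

Let $1\le m\le n-2$. We describe a smooth norm by the even function $f$ on the unit sphere for which $f^{1/m}$ is the radial function of $K$. Any smooth even $f$ that is close to $1$ in $C^2$ arises in this way. Let $\hat f(W)$ be the mean of $f$ over the unit sphere of an $m$ plane $W$. Then $\phi(\xi)=|\xi|/\hat f(\spn\xi)$. Put
$$\Gamma=\{\xi\text{ simple}:\phi(\xi)=1\}.$$

The planes near $W$ are the graphs of linear maps $M:W\to W^\perp$. Define $L_W:W^\perp\to W$ by
$$\operatorname{tr}(L_WM)=-d(\log\hat f)_W(M),$$
and let $p_W$ be the projection onto $W$ that equals $L_W$ on $W^\perp$. For $\xi$ spanning $W$, define the simple form $\pi_\xi$ by
$$\pi_\xi(\eta)\,\xi=\phi(\xi)\,\Lambda_mp_W\,\eta .$$
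It depends continuously on $\xi$, and only on the oriented plane of $\xi$. If $\eta$ is the lift of $\xi$ to the graph of $M$, then $\pi_\xi(\eta)=\phi(\xi)\det(I+L_WM)$. Hence $\pi_\xi$ and $\phi$ agree to first order at $\xi$.

\begin{lemma}\label{convex}
If $f$ is close enough to $1$ in $C^2$, then $\pi_\xi(\eta)\le1$ for all $\xi,\eta\in\Gamma$, with equality only for $\eta=\xi$. In particular, $\phi$ is totally convex.
\end{lemma}

\begin{proof}
By homogeneity we may compare $\pi_\xi(\eta)$ with $\phi(\eta)$ for Euclidean unit vectors $\xi,\eta$. The function
$$\eta\mapsto\phi(\eta)-\pi_\xi(\eta)-\tfrac12|\eta-\xi|^2$$
on the oriented Grassmannian is zero for $f=1$. In general it is small in $C^2$, uniformly in $\xi$, and vanishes at $\xi$ together with its differential. So it is at least $-\frac14|\eta-\xi|^2$, which proves the first claim. Applying this to $\pm\eta$ gives $\phi(\Lambda_mp_W\eta)=|\pi_\xi(\eta)|\le\phi(\eta)$.
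\end{proof}

The norms of Theorem~\ref{one} are those that satisfy the following condition.
\begin{enumerate}
\item[$(*)$] For every hyperplane $H\subset V$, the only linear map $A:\Lambda_mH\to\Lambda_mV$ such that $\pi_\xi(A\xi)=0$ for all $\xi\in\Gamma\cap\Lambda_mH$ is $A=0$.
\end{enumerate}
Equivalently, the tensors $\pi_\xi\otimes\xi$ with $\xi\in\Gamma\cap\Lambda_mH$ span $\Lambda^mV\otimes\Lambda_mH$. The next lemma is the place where $m\le n-2$ is essential.

\begin{lemma}\label{generic}
Every $f$ as in Lemma~\ref{convex} can be approximated in $C^\infty$ by functions for which $(*)$ holds.
\end{lemma}

\begin{proof}
Fix a hyperplane $H_0$. Its Grassmannian of $m$ planes has positive dimension. So we can choose simple vectors $\xi_i\in\Lambda_mH_0$, with pairwise distinct planes $W_i$, that form $n$ batches, each batch consisting of $\binom nm$ bases of $\Lambda_mH_0$.

Regard the maps $L_i=L_{W_i}$ for the moment as free variables. Up to nonzero scalar factors, the determinant of the tensors $\pi_{\xi_i}\otimes\xi_i$ of one batch is a polynomial in the $L_i$ of that batch. This polynomial is not zero. Indeed, every simple form that does not vanish on $\xi_i$ is a multiple of $\pi_{\xi_i}$ for some $L_i$. In generic coordinates none of the $\binom nm$ coordinate forms vanishes on any $\xi_i$, and we may assign the $k$th coordinate form to all members of the $k$th basis. The batches involve disjoint sets of variables. Hence the set $Z$ of tuples $(L_i)$ at which all $n$ determinants vanish is algebraic of codimension at least $n$. Outside $Z$, condition $(*)$ holds for $H_0$.

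Next we perturb $f$. Take a unit vector $u_0\in W_i$ lying in no other $W_l$, and $w\in W_i^\perp$. Put $q(u)=\chi(u)\langle u,w\rangle$, where $\chi$ is smooth, odd and supported very near $\pm u_0$. Then $\hat q(W_l)=0$ for all $l$, and $d\hat q_{W_l}=0$ for $l\ne i$. Moreover $d\hat q_{W_i}(M)=\langle Mv,w\rangle$, where $v$ is the mean of $\chi(u)u$ over the unit sphere of $W_i$. The vectors $v$ obtained in this way span $W_i$. So there is a finite dimensional space $\mathcal Q$ of smooth even functions such that the map sending $q\in\mathcal Q$ to the tuple $(L_i)$ of $f+q$ is a submersion at $q=0$.

For $H$ near $H_0$, carry the planes $W_i$ into $H$ by a rotation depending smoothly on $H$, and carry the corresponding maps $L$ back by the same rotation. This gives a map $(H,q)\mapsto(L_i)$ that is a submersion near $(H_0,0)$, and $(*)$ can fail for $H$ and $f+q$ only on the preimage of $Z$. That preimage is a finite union of submanifolds of codimension at least $n$, whereas $H$ has only $n-1$ parameters. Its projection to $\mathcal Q$ therefore has measure zero.

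Finally, cover the compact space of hyperplanes by finitely many such neighbourhoods of hyperplanes $H_0$, and replace $\mathcal Q$ by the sum of the corresponding spaces. Then $(*)$ holds for $f+q$ for almost every small $q\in\mathcal Q$.
\end{proof}

From now on the norm satisfies $(*)$ and the conclusion of Lemma~\ref{convex}. Consider the closed convex cone
$$\mathcal K=\{A\in\operatorname{End}(\Lambda_mV):\pi_\xi(A\xi)\le0\text{ for all }\xi\in\Gamma\}.$$
We view its elements as $m$ forms with values in $\Lambda_mV$.

\begin{lemma}\label{unique}
Let $A$ be a smooth closed $\Lambda_mV$ valued $m$ form on $V$, with $A(x)\in\mathcal K$ for all $x$. If $A=0$ on $U_1$, then $A=0$ everywhere.
\end{lemma}

\begin{proof}
We begin with two properties of $\mathcal K$. By $(*)$ it contains no line. Hence there is a linear functional $\lambda$ with
\begin{equation}\label{pointed}
|A_0|\le\lambda(A_0)\qquad(A_0\in\mathcal K).
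\end{equation}
Secondly, there is $C$ such that
\begin{equation}\label{elliptic}
|A_0|\le C\,|\nu\wedge A_0|\qquad(A_0\in\mathcal K,\ \nu\in V^*,\ |\nu|=1).
\end{equation}
By compactness it is enough to show that $\nu\wedge A_0=0$ implies $A_0=0$. In that case $A_0$ vanishes on $\Lambda_mH$, where $H=\ker\nu$. Pick $e\notin H$ and put $\beta(\tau)=A_0(e\wedge\tau)$ for $\tau\in\Lambda_{m-1}H$. Let $\xi\in\Gamma\cap\Lambda_mH$ and $\tau\in\Lambda_{m-1}(\spn\xi)$. The vector $\xi_t=\xi+t\,e\wedge\tau$ is simple, and
$$t\,\pi_{\xi_t}(\beta\tau)=\pi_{\xi_t}(A_0\xi_t)\le0$$
for $t$ of both signs. Hence $\pi_\xi(\beta\tau)=0$. Taking $\tau=\iota_\mu\xi$ with $\mu\in H^*$ and using $(*)$, we get $\beta\circ\iota_\mu=0$ on $\Lambda_mH$ for every $\mu$. So $\beta=0$ and $A_0=0$.

Now suppose that $\spt A$ is not empty, and let $x_0$ be one of its points nearest to the origin. The function $\psi(x)=|x-x_0/2|-|x_0|/2$ vanishes at $x_0$ and is positive on the rest of $\spt A$. Put $\nu=d\psi(x_0)$. Let $\chi\geq0$ be a smooth cutoff, equal to $1$ near $x_0$ and supported in a small neighbourhood of $x_0$ on which $|d\psi-\nu|\le\delta$. For some $c>0$ we have $\psi\geq c$ on $\spt A\cap\spt d\chi$. Since $dA=0$, integration by parts gives
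$$t\int\chi e^{-t\psi}\,d\psi\wedge A\;dx=\int e^{-t\psi}\,d\chi\wedge A\;dx .$$
Let $J(t)=\int\chi e^{-t\psi}|A|\,dx$. The integral $\overline A=\int\chi e^{-t\psi}A\,dx$ belongs to $\mathcal K$. By \eqref{pointed} and \eqref{elliptic}, for $t\geq1$,
$$J(t)\le\lambda(\overline A)\le C_1|\nu\wedge\overline A|\le C_2\,\delta J(t)+C_3e^{-ct},$$
where $C_2$ does not depend on $\delta$. With $\delta=1/(2C_2)$ we obtain $J(t)=O(e^{-ct})$. But $x_0\in\spt A$ and $\psi(x_0)=0$, so $J(t)\geq c'e^{-ct/2}$ for some $c'>0$. This is a contradiction.
\end{proof}

Let $E$ be a finite dimensional normed space. By an \emph{$E$ form} we mean a linear map $\Omega$ from $E$ to the smooth closed $m$ forms on $V$. It is \emph{admissible} on a set $U$ if
$$(\Omega g)_x(\xi)\le\|g\|\qquad(g\in E,\ x\in U,\ \xi\in\Gamma).$$
An $E$ form acts on rectifiable chains with coefficients in $E$ by $\Omega(g[\sigma])=\int_\sigma\Omega g$. By Stokes' theorem $\Omega(S)$ depends only on $\partial S$. If $\Omega$ is admissible on $\spt S$, then $\Omega(S)\le\M_H(S)$.

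Fix $R\geq2$. Let $E_R$ be the space of closed $m$ forms on $V$ with affine coefficients, normed by
$$\|\ell\|=\max\{\ell_y(\xi):y\in U_R,\ \xi\in\Gamma\}.$$
The tautological $E_R$ form $\Omega_R:\ell\mapsto\ell$ is admissible on $U_R$.

\begin{prop}\label{noext}
No $E_R$ form that agrees with $\Omega_R$ on $U_1$ is admissible on $V$.
\end{prop}

\begin{proof}
Suppose that $\Phi$ is such a form. For constant $\ell$ we can write
$$(\Phi\ell)_x(\eta)=\ell(\eta+A(x)\eta),$$
where $A$ is a closed $\Lambda_mV$ valued form vanishing on $U_1$. Since $\|\pi_\xi\|=1=\pi_\xi(\xi)$ for $\xi\in\Gamma$, admissibility gives $A(x)\in\mathcal K$. By Lemma~\ref{unique}, $\Phi\ell=\ell$ for every constant $\ell$.

Fix $x\in V$ and $\xi\in\Gamma$. As $\xi$ is the only maximum point of $\pi_\xi$ on $\Gamma$, for any $\ell\in E_R$ and $t\downarrow0$ we have
$$1+t(\Phi\ell)_x(\xi)\le\|\pi_\xi+t\ell\|\le1+t\max_{y\in U_R}\ell_y(\xi)+o(t).$$
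Thus $(\Phi\ell)_x(\xi)\le\max_{y\in U_R}\ell_y(\xi)$ for all $\ell$. The functionals $\ell\mapsto\ell_y(\xi)$, $y\in U_R$, form a compact convex set. By separation there is a point $b(x,\xi)\in U_R$ such that
\begin{equation}\label{bary}
(\Phi\ell)_x(\xi)=\ell_{b(x,\xi)}(\xi)\qquad(\ell\in E_R).
\end{equation}

Let $g_1,\dots,g_m$ be independent linear functions and $\pi=dg_1\wedge\dots\wedge dg_m$. Then $g_1\pi\in E_R$. By \eqref{bary}, the form $\Phi(g_1\pi)$ vanishes on every simple vector on which $\pi$ vanishes. Evaluating on the coordinate $m$ vectors of an adapted basis, we find that $\Phi(g_1\pi)=u\pi$ for some function $u$. This function has three properties:
\begin{itemize}
\item $u=g_1$ on $U_1$;
\item $u(x)=g_1(b(x,\xi))$ whenever $\pi(\xi)\ne0$;
\item $u$ is constant along $\bigcap_i\ker g_i$, because $u\pi$ is closed.
\end{itemize}

Now fix $x\notin U_R$ and $\xi\in\Gamma$, and write $W=\spn\xi$ and $b=b(x,\xi)$. Take $x'\in U_1$ with $v=x-x'\notin W$. Let $g_1$ vanish on $v$ but not on $W$. We can choose $g_2,\dots,g_m$ vanishing on $v$ so that $\pi(\xi)\neq0$. Then
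$$g_1(b)=u(x)=u(x')=g_1(x')=g_1(x).$$
Such $g_1$ are dense in the annihilator of $v$, so $b-x$ is a multiple of $v$. Using two points $x'$ that give nonparallel vectors $v$, we conclude that $b=x$. This contradicts $b\in U_R$.
\end{proof}

The next lemma turns such a statement into a chain. It holds in every normed space $V$, and will be used again in Section~3.

\begin{lemma}\label{dual}
Let $\Omega$ be an $E$ form with harmonic coefficients. Suppose that no $E$ form that agrees with $\Omega$ on $U_1$ is admissible on $V$. Identify $E$ with $\R^N$ by any basis. Then there is a polyhedral $m$ chain $P$ with coefficients in $\Z^N$ such that
$$\spt\partial P\subset U_2\qquad\text{and}\qquad\M_H(P)<\Omega(P).$$
\end{lemma}

\begin{proof}
We first allow coefficients in $E$. Suppose that $\Omega\le\M_H$ on the vector space of polyhedral chains whose boundary lies in $U_2$. By the Hahn--Banach theorem, $\Omega$ extends from this space to a linear functional $L\le\M_H$ on all polyhedral chains. It vanishes on cycles.

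So, for each $g\in E$, the functional $Q\mapsto L(gQ)$ on real polyhedral chains is a flat cochain with zero coboundary. It is represented by a bounded measurable closed form; see \cite[Chapter IX]{Whitney} or \cite[4.1.19]{Fed}. Average $L$ over translations, against a smooth radial probability density supported in $U_1$. The result is given by an $E$ form and is still bounded by $\M_H$. Testing on small simplices shows that this $E$ form is admissible on $V$. By the mean value property it agrees with $\Omega$ on $U_1$. This contradicts the hypothesis.

Hence a chain $P$ as required exists with coefficients in $E$. Fix a triangulation of it. The vanishing of $\partial P$ on the faces where it now vanishes is a system of linear equations with integer coefficients, and $\M_H(P)<\Omega(P)$ is an open condition. So we may take the coefficients of $P$ rational, and then clear denominators.
\end{proof}

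By Proposition~\ref{noext} and Lemma~\ref{dual}, there is a polyhedral chain $P_R$ with coefficients in a lattice $\Z^N\subset E_R$ such that
\begin{equation}\label{gap}
\spt\partial P_R\subset U_2,\qquad\M_H(P_R)<\Omega_R(P_R).
\end{equation}
To obtain a locally compact group in the end, we pass to the finite groups $G_{R,k}=\Z^N/2^k\Z^N$ with the quotient norms. Reduction of coefficients does not increase mass. We keep the notation $P_R$ for the reduced chain.

\begin{prop}\label{finite}
There is $k$ such that every $S\in\mathcal R_m(V,G_{R,k})$ with $\partial S=\partial P_R$ and $\spt S\subset U_R$ has larger Hausdorff mass than $P_R$.
\end{prop}

\begin{proof}
Let $\mu$ be the mass of $P_R$ before reduction. If the claim fails, then for every $k$ there is such a chain $S_k$ with $\M_H(S_k)\le\mu$. We use the compactness theorem for chains over finite groups \cite{Fleming} and a diagonal argument. Along a subsequence, for each $l$ the reductions of $S_k$ modulo $2^l$ converge in the flat norm to a rectifiable chain $S^l$. It is supported in $U_R$ and has boundary $\partial P_R$. By Theorem~\ref{DPV}, $\M_H(S^l)\le\mu$. Moreover, $S^l$ is the reduction of $S^{l+1}$.

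Represent all the $S^l$ on one oriented rectifiable set, with multiplicities $\theta_l$. The norms $|\theta_l|$ increase with $l$. By monotone convergence they are bounded at almost every point. At such a point the shortest representatives of the $\theta_l$ lie in a finite subset of $\Z^N$. Hence one element $\theta\in\Z^N$ represents all the $\theta_l$, and $\|\theta\|=\lim|\theta_l|$. The multiplicity $\theta$ defines a rectifiable $\Z^N$ chain $S$ in $U_R$ with $\M_H(S)\le\mu$.

Let $Z$ be one of the $N$ components of $S-P_R$. It is an integer rectifiable current, and a cycle modulo $2^l$ for every $l$. For a smooth map $F:V\to\R^m$, the current $F_\#Z$ is given by an integer valued function with compact support. By the constancy theorem modulo $2^l$, this function is divisible by every $2^l$, so it is zero. Thus $Z(dF_1\wedge\dots\wedge dF_m)=0$ for all $F$, which means that $\partial Z=0$. It follows that
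$$\Omega_R(P_R)=\Omega_R(S)\le\M_H(S)\le\mu,$$
contrary to \eqref{gap}.
\end{proof}

We can now finish the proof. For each integer $R\geq2$ let $G_R$ be the finite group given by Proposition~\ref{finite}. Choose $\varepsilon_R>0$ so that
$$\varepsilon_R\Bigl(\max_{g\in G_R}|g|+\M_H(\partial P_R)\Bigr)\le2^{-R},$$
and put
$$G=\prod_RG_R,\qquad|g|=\sum_R\varepsilon_R|g_R|.$$
This group is compact and totally disconnected, hence a White group. Regard each $G_R$ as a subgroup of $G$. The series $B=\sum_R\partial P_R$ converges in mass to a rectifiable chain supported in $U_2$, which is the boundary of the cone over it.

By Lemma~\ref{convex} and Theorem~\ref{DPV}, problem \eqref{plateau} has a solution $T$. Its components $T_R$, with coefficients in $G_R$, satisfy
$$\partial T_R=\partial P_R,\qquad\M_H(T)=\sum_R\varepsilon_R\M_H(T_R).$$
If $\spt T\subset U_R$ for some $R$, then by Proposition~\ref{finite} the chain $T-T_R+P_R$ has boundary $B$ and smaller mass than $T$. So every solution has unbounded support. In view of Lemma~\ref{generic}, Theorem~\ref{one} is proved. \qed

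\section{Unbounded minimizers with real coefficients}

Fix $m\geq2$ and a large integer $d$. Let
$$V=(\R^m)^d\oplus\C^m,\qquad n=md+2m,$$
with coordinates $x^l_i$ for $l\le d$, $i\le m$, and $z_1,\dots,z_m$. Put
$$\omega=\sum_{l=1}^ddx^l_1\wedge\dots\wedge dx^l_m,\qquad
\xi_0=\sum_{l=1}^de^l_1\wedge\dots\wedge e^l_m,\qquad
\zeta=dz_1\wedge\dots\wedge dz_m,$$
and $\mathcal N=\{\xi\in\Lambda_mV:\zeta(\xi)=0\}$. We identify $m$ forms with $m$ vectors through the Euclidean structure. We first choose the planes that $\omega$ will calibrate.

\begin{lemma}\label{planes}
For large $d$ there are finitely many simple vectors $\xi_1,\dots,\xi_N\in\mathcal N$, spanning planes $W_r$, and centred ellipsoids $D_r\subset W_r$, with the following properties.
\begin{enumerate}
\item[(a)] The convex cone $\mathcal C$ generated by the $\xi_r$ contains $\xi_0+\theta$ for every $\theta\in\mathcal N$ with $|\theta|\le2$.
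\item[(b)] $\omega(\xi_r)>0$, and $D_r$ is the unit ball of a Euclidean norm $|\cdot|_r$ on $W_r$ whose volume form is $\omega|_{W_r}$.
\item[(c)] $|\omega(y_1,\dots,y_m)|<1$ if $y_i\in D_{r_i}$ and the $r_i$ are not all equal.
\end{enumerate}
\end{lemma}

\begin{proof}
All constants in this proof depend on $m$ but not on $d$. Let $H$ be a uniformly distributed complex hyperplane of $\C^m$, and $V_H=(\R^m)^d\oplus H$. Given $H$, let $v_1,\dots,v_m$ be independent standard Gaussian vectors in $V_H$. Define $w\in(\R^m)^d$ by $\langle w,\cdot\rangle=\omega(v_1,\dots,v_{m-1},\cdot)$, and put
$$w_i=v_i\ \ (i<m),\qquad w_m=v_m+w,\qquad\xi=w_1\wedge\dots\wedge w_m .$$
Then $\xi\in\Lambda_mV_H\subset\mathcal N$. Let $\mathcal B=\{\beta\in\mathcal N:|\beta|=1,\ \beta(\xi_0)\le2\}$. We claim that
\begin{equation}\label{prob}
\mathbb P(\beta(\xi)\le-1)\geq p>0\qquad(\beta\in\mathcal B).
\end{equation}
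Write $\beta(\xi)=F+\beta(v_1,\dots,v_m)$ with $F=\beta(v_1,\dots,v_{m-1},w)$. Given $H,v_1,\dots,v_{m-1}$, the second term is a centred Gaussian variable. Its variance is
$$\sigma^2=\sum_k\beta(v_1,\dots,v_{m-1},e_k)^2,$$
where $(e_k)$ is an orthonormal basis of $V_H$.

We first bound $\sigma$ from below. For $j<m$, any $j$ vectors of $\C^m$ lie in a complex hyperplane, so the real exterior powers $\Lambda_jH$ span $\Lambda_j\C^m$. A real $m$ form vanishing on every $H$ vanishes on all tuples $(v,iv,\dots)$. By polarization it is the real part of a complex $m$ form, that is, of a multiple of $\zeta$. So the spaces $\Lambda_mH$ span the kernel of $\zeta$ in $\Lambda_m\C^m$.

Now split $\Lambda_mV$ into the summands $\Lambda_{m-j}(\R^m)^d\otimes\Lambda_j\C^m$. The mean of the orthogonal projections onto $\Lambda_mV_H$ acts only on the second factors, in a way that does not depend on $d$. By the previous paragraph it is at least $c>0$ on $\mathcal N$. Hence
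$$\E\sigma^2=m!\;\E\bigl|\beta|_{V_H}\bigr|^2\geq c .$$
The fourth moment of a multilinear form in independent Gaussian vectors is bounded by a constant times the square of its second moment, so $\E\sigma^4\le C$. The Paley--Zygmund inequality gives $\mathbb P(\sigma^2\geq c/2)\geq p_1>0$.

Next we bound $F$ from above. We have
$$F=\sum_k\beta(v_1,\dots,v_{m-1},e_k)\,\omega(v_1,\dots,v_{m-1},e_k).$$
Given $H$, write $v_i\otimes v_i=I+X_i$. The $X_i$ are independent and centred, with covariance at most twice the identity. Expanding, we obtain one term for each $S\subset\{1,\dots,m-1\}$. The empty set contributes $m!\,\beta(\xi_0)\le2\,m!$.

For $S\neq\emptyset$ the term is $\langle K_S,\bigotimes_{i\in S}X_i\rangle$, where $K_S$ is the contraction of $\beta|_{V_H}$ with $\omega$ in the slots outside $S$. View $\omega$ as a matrix with rows indexed by the slots in $S$ and columns by the other slots. Both sets of slots are nonempty, so this matrix is block diagonal, with blocks of norm at most $\sqrt{m!}$. Therefore $|K_S|\le m!$, and $\operatorname{Var}(F\,|\,H)\le C$.

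By Chebyshev's inequality, with probability at least $p_1/2$ we have both $F\le C'$ and $\sigma^2\geq c/2$. Conditioning on this event proves \eqref{prob}.

Take $N=d^{m+1}$ independent copies $\xi_r=w_{r,1}\wedge\dots\wedge w_{r,m}$ of $\xi$. Each number $\omega(w_{r_1,i_1},\dots,w_{r_m,i_m})$ is a sum of $d$ independent identically distributed determinants, one for each block $l$, and these have finite moments of all orders. The mean of $\omega(\xi_r)$ is $m!\,d$. If the $r_i$ are not all equal, the mean is zero. Indeed, the joint law of the $l$th blocks of $w_1,\dots,w_m$ is invariant under $SO(m)$, and $\Lambda_j\R^m$ has no nonzero invariant element for $0<j<m$.

By moment bounds, such a sum deviates from its mean by more than $d^{2/3}$ with probability smaller than any power of $d$. The same holds for the event $|w_{r,i}|>d$. So, with probability tending to one,
\begin{equation}\label{good}
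|\xi_r|\le d^m,\qquad\omega(\xi_r)\geq d,\qquad|\omega(w_{r_1,i_1},\dots,w_{r_m,i_m})|\le d^{2/3}
\end{equation}
for all $r$ and all tuples in which the $r_i$ are not all equal.

The set $\mathcal B$ has a $\frac12d^{-m}$ net with $\exp(O(d^m\log d))$ points. By \eqref{prob}, a given point $\beta$ of the net has $\beta(\xi_r)>-1$ for all $r$ with probability at most $(1-p)^N$. Hence, for large $d$, there is an outcome for which \eqref{good} holds and every $\beta\in\mathcal B$ is negative on some $\xi_r$.

If (a) failed for some $\theta$, separation would give a unit $\beta\in\mathcal N$ with $\beta\geq0$ on $\mathcal C$ and $\beta(\xi_0+\theta)<0$. Then $\beta\in\mathcal B$, which is impossible. Finally, put
$$D_r=\Bigl\{\omega(\xi_r)^{-1/m}\sum_it_iw_{r,i}:\ \sum_it_i^2\le1\Bigr\}.$$
Then (b) holds, and by \eqref{good} the quantity in (c) is at most $m^{m/2}d^{-1/3}$, which is less than $1$ for large $d$.
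\end{proof}

We give $V$ a norm whose unit ball $K$ has the following property.
\begin{enumerate}
\item[(P)] $K$ contains every $D_r$. Moreover $|\omega(y_1,\dots,y_m)|\le1$ for $y_1,\dots,y_m\in K$, and equality implies that all the $y_i$ lie in one plane $W_r$.
\end{enumerate}
The convex hull of the $D_r$ will do. It has nonempty interior because the $\xi_r$ span $\mathcal N$, and (P) follows from multilinearity, Hadamard's inequality and (c). In the Appendix we show that $K$ can also be chosen smooth with positive curvature.

\begin{lemma}\label{calib}
We have $\omega(\xi)\le\overline\phi(\xi)$ for all $\xi\in\Lambda_mV$, with equality if and only if $\xi\in\mathcal C$.
\end{lemma}

\begin{proof}
Every symmetric convex body $Q\subset\R^m$ satisfies
\begin{equation}\label{macbeath}
\mathcal H^m(Q)\le\alpha(m)\max_{y_i\in Q}|\det(y_1,\dots,y_m)| .
\end{equation}
This is proved by Steiner symmetrization, as in \cite{Mac}. A point of the symmetral has the form $(y',(s-t)/2)$ with $(y',s),(y',t)\in Q$. Since the determinant is linear in its last row, symmetrization does not increase the maximum. Repeated symmetrizations converge to a ball, for which \eqref{macbeath} is an equality.

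Apply \eqref{macbeath} to $K\cap\spn\xi$ for a simple $\xi\neq0$. By (P) we get $\omega(\xi)\le\phi(\xi)$, and equality forces $\xi$ to be a positive multiple of some $\xi_r$. Conversely, $D_r\subset K$ and (b) give $\phi(\xi_r)\le\omega(\xi_r)$. The lemma follows by taking an optimal decomposition of a general $\xi$ into simple vectors.
\end{proof}

A field $\Xi$ of $m$ vectors defines the current $[\Xi]:\gamma\mapsto\int\gamma(\Xi)\,dy$. In real orthonormal coordinates $y_i$ we have $\partial[\Xi]=-[\dv\Xi]$, where $\dv\Xi=\sum_i\iota_{dy_i}\partial_i\Xi$ and $\dv\dv=0$. For a closed form $\gamma$, let $I\gamma$ be the primitive given by the cone formula of the Poincar\'e lemma. If $S$ has finite mass and compactly supported boundary, then
\begin{equation}\label{stokes}
S(\gamma)=\partial S(I\gamma)
\end{equation}
provided that $\gamma$ is bounded or $S$ has compact support. In the first case $I\gamma$ grows at most linearly, and \eqref{stokes} follows by cutting it off at distance tending to infinity.

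Put $j=2n$ and $A=\Rea(z_1^j\zeta)$. This form is closed, has harmonic coefficients, and vanishes on $\mathcal N$ at every point.

\begin{lemma}\label{tail}
There is a smooth integrable field $\Xi:V\to\mathcal C$ such that $B=\partial[\Xi]$ is supported in $U_1$ and $B(IA)\neq0$.
\end{lemma}

\begin{proof}
Let $\hat y=y/|y|$ and $\kappa=(n+j)/(m+j)$, so that $\kappa<3/2$. Away from the origin,
$$\dv\bigl(|y|^{-n-j}\,y\wedge\xi_0\bigr)=-(m+j)\,|y|^{-n-j}\bigl(\xi_0-\kappa\,\hat y\wedge\iota_{\hat y}\xi_0\bigr),$$
so the right hand side is divergence free. Also $|\hat y\wedge\iota_{\hat y}\xi_0|\le|\iota_{\hat y}\xi_0|\le1$, and this vector lies in $\mathcal N$ because $m\geq2$. Choose a smooth function $\rho>0$ equal to $|y|^{-n-j}$ outside $U_1$. Choose a smooth function $0\le\chi\le1$ that is $0$ near the origin and $1$ outside $U_1$. Then
$$\Xi_0=\rho\,\bigl(\xi_0-\kappa\chi\,\hat y\wedge\iota_{\hat y}\xi_0\bigr)$$
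is smooth, and its divergence is supported in $U_1$.

We add a correction with a nonzero moment. Let $\psi$ be smooth, supported in $U_1$, with integral $1$, and let $u$ be its Newtonian potential, so that $\Delta u=\psi$. Put
$$h=\frac{\partial^ju}{\partial z_1^j},\qquad g=\frac{\partial^j\psi}{\partial z_1^j},\qquad
\tau=\frac\partial{\partial z_1}\wedge\dots\wedge\frac\partial{\partial z_m},$$
$$Y=\sum_{l,i}\frac{\partial h}{\partial x^l_i}\,e^l_i+4\sum_i\frac{\partial h}{\partial z_i}\,\frac\partial{\partial\bar z_i}.$$
Then $\dv Y=\Delta h=g$. Consider the complex field
$$\Theta=g\tau-\dv(Y\wedge\tau)=\sum_i\partial_iY\wedge\iota_{dy_i}\tau .$$
Every $dz_k$ annihilates $\partial_iY$, so $\zeta(\Theta)=0$. Every term contains a factor $\partial/\partial z_k$, so $\bar\zeta(\Theta)=0$. Hence $\Rea\Theta$ takes values in $\mathcal N$. Moreover $|\Theta|\le C|D^2h|\le C'\rho$.

The current $[\Rea\Theta]$ has the same boundary as the compactly supported current $[\Rea(g\tau)]$. By \eqref{stokes}, and since $j$ is even,
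$$\partial[\Rea\Theta](IA)=\frac12\Rea\int z_1^j\,g\,dy=\frac{j!}2 .$$

Put $\Xi=\Xi_0+t\Rea\Theta$. For small $|t|$ the vector $\Xi/\rho-\xi_0$ lies in $\mathcal N$ and has length at most $2$, so $\Xi$ takes values in $\mathcal C$ by Lemma~\ref{planes}(a). It is integrable, and $B(IA)\neq0$ for all but one value of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Let $T=[\Xi]$ and $B=\partial T$. By Lemma~\ref{calib} and \eqref{stokes}, every current $S$ of finite mass with $\partial S=B$ satisfies
$$\M(S)\geq S(\omega)=B(I\omega)=T(\omega)=\M(T).$$
So $T$ is a minimizer. For any minimizer $S$ we have equality here, so $\vec S\in\mathcal C\subset\mathcal N$ almost everywhere. If $S$ had compact support, then $B(IA)=S(A)=0$, contrary to Lemma~\ref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
Changing the sign of $A$ if necessary, assume that $B(IA)>0$. Choose $\delta>0$ with $\delta\,\M(T)<R^{-j}B(IA)$. On the compact set $\Gamma=\{\xi\text{ simple}:\phi(\xi)=1\}$ we have $\omega\le1$, with equality only where $\zeta=0$. Hence there is $t>0$ such that
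$$\omega(\xi)+t|\zeta(\xi)|\le1+t\delta\qquad(\xi\in\Gamma).$$
Therefore
$$\Omega=\frac{\omega+tR^{-j}A}{1+t\delta},$$
regarded as an $E$ form with $E=\R$, is admissible on $U_R$. Suppose that a closed form $\widetilde\Omega$, equal to $\Omega$ on $U_1$, were admissible on $V$. Then $I\widetilde\Omega=I\Omega$ on $U_1$, and \eqref{stokes} would give
$$\M(T)\geq T(\widetilde\Omega)=B(I\Omega)=\frac{\M(T)+tR^{-j}B(IA)}{1+t\delta}>\M(T).$$
So there is no such form, and Lemma~\ref{dual} provides an integer polyhedral chain $P$ with $\spt\partial P\subset U_2$ and $\M_H(P)<\Omega(P)$. Every rectifiable chain $S$ in $U_R$ with $\partial S=\partial P$ satisfies $\M_H(S)\geq\Omega(S)=\Omega(P)$.
\end{proof}

\section{Appendix}

It remains to provide the smooth norm used in Theorems~\ref{two} and~\ref{three}.

\begin{prop}
There is a symmetric convex body with property {\rm(P)} whose boundary is smooth and has positive curvature.
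\end{prop}

\begin{proof}
We first thicken the ellipsoids. Since $\omega|_{W_r}\neq0$, the space
$$W_r'=\{v\in V:\omega(v,w_2,\dots,w_m)=0\text{ for all }w_i\in W_r\}$$
is a complement of $W_r$. For $\delta>0$ put
$$Q_r=\{w+\delta v:\ w\in W_r,\ v\in W'_r,\ |w|_r^2+|v|^2\le1\}.$$
Let $y_i=w_i+\delta v_i\in Q_r$ and $s=\max_i|v_i|$. The terms of $\omega(y_1,\dots,y_m)$ with exactly one $v_i$ vanish, so
$$|\omega(y_1,\dots,y_m)|\le\prod_i|w_i|_r+C\delta^2s^2\le1-\tfrac12s^2+C\delta^2s^2 .$$
For small $\delta$ this is at most $1$, with equality only if $s=0$. Condition (c) of Lemma~\ref{planes} also persists for the $Q_r$ when $\delta$ is small. Hence the convex hull $K_0$ of the $Q_r$ has property (P). More precisely, a tuple in $K_0$ with $|\omega|=1$ lies in a single $D_r$.

Let $h_r$ be the support function of $Q_r$. Take independent random variables $\lambda_r$ of mean $1$, with a smooth density supported in $[1-\varepsilon,1+\varepsilon]$, and put
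$$h=\E\max_r\lambda_rh_r .$$
The function $t\mapsto\E\max_r\lambda_rt_r$ is smooth, convex, nondecreasing and positively homogeneous on $(0,\infty)^N$. So $h$ is smooth away from the origin, and its Hessian dominates a nontrivial nonnegative combination of the Hessians of the $h_r$. Thus $h$ is the support function of a smooth symmetric body $K_\varepsilon$ of positive curvature. We have $K_0\subset K_\varepsilon\subset(1+\varepsilon)K_0$. Also $h=h_r$ wherever $(1-\varepsilon)h_r\geq(1+\varepsilon)h_l$ for all $l\neq r$.

Let $(y_1,\dots,y_m)$ maximize $\omega$ on $K_\varepsilon^m$. Let $f_i$ be the linear functional obtained by leaving the $i$th argument of $\omega(y_1,\dots,y_m)$ free. Then $y_i$ maximizes $f_i$ on $K_\varepsilon$, so $y_i=\nabla h(f_i)$.

Along any sequence $\varepsilon\to0$, a subsequence of these tuples converges to a tuple in some $D_r$ on which $\omega=1$. The limiting functionals $f_i^0$ satisfy $h_r(f_i^0)=1$ and, by (c), $h_l(f^0_i)<1$ for $l\neq r$. Far along the subsequence we therefore have $h=h_r$ near each $f_i$, and so $y_i=\nabla h_r(f_i)\in Q_r$.

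It follows that, for small $\varepsilon$, every maximizing tuple lies in a single $Q_r$. The maximum is then $1$, and it is attained only inside the planes $W_r$. So $K_\varepsilon$ has property (P).
\end{proof}

\end{document}
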